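# Optimal Tails of Conformal Spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

Kim, Kravchuk and Ooguri showed that modular invariance and crossing symmetry confine the dominant part of a spectral decomposition below an edge, and bounded the weight beyond the edge using Chebyshev polynomials. For the two-dimensional partition function we find the best possible bound, up to a factor $1+o(1)$, as $c\to\infty$ at any fixed $\Delta/c$ beyond the edge. Its constant is determined by a free boundary problem at complex temperature, which we solve with Legendre functions. For the four-point function in any dimension we derive a bound at finite external dimension $\Delta_0$, which is optimal up to an absolute constant at large $\Delta_0$. We also prove the approximate reflection symmetry of the spectrum at its optimal resolution, and a Cardy formula whose averaging window stays bounded down to $\Delta=c/6$.

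## I. Introduction

The torus partition function and the four-point function of identical scalars of dimension $\Delta_0$ are sums of positive terms, one for each scaling dimension $\Delta$. They obey
$$Z(\tau)=Z(-1/\tau),\qquad G(x)=G(1-x),\tag{1.1}$$
for imaginary $\tau$ and $0<x<1$. We ask what fraction $W(\Delta)$ of either sum can come from dimensions $\Delta$ and above. Our main interest is the limit
$$\Delta,N\to\infty,\quad \Delta/N\ \text{fixed},\tag{1.2}$$
where $N=c/12$ for $Z$ and $N=2\Delta_0$ for $G$. Nothing is assumed about the light spectrum.

Kim, Kravchuk and Ooguri [1] posed this question as a linear optimization problem. They argued for an approximate reflection symmetry that maps the vacuum to an edge $\Delta_e$, and obtained
$$W(\Delta)\le\frac{2}{1+T_{2k+1}(2\Delta/\Delta_e-1)},\qquad k\ll\sqrt N,\tag{1.3}$$
where $T_{2k+1}$ is a Chebyshev polynomial. In the limit (1.2) the right side is $e^{-o(\sqrt N)}$.

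Poland and Rogelberg have since bounded the moments of heavy correlators [2]. They also bounded their exponential growth, and proved that limits of the rescaled OPE measure at $x=1/2$ are compactly supported and exactly symmetric [3]. Growth bounds of this kind, which go back to Hartman, Keller and Stoica [4], give the exponential rate of $W$ by Chernoff's inequality. They do not give the prefactor. The different limit $\Delta\to\infty$ at fixed $\Delta_0$ is treated in [5–7].

Finer information comes from test functions with compactly supported Fourier transform, which Mukhametzhanov and Zhiboedov applied to modular invariance [8]. Mukhametzhanov and Pal optimized this method for $\Delta\to\infty$ at fixed $c$ [9]. In the limit (1.2) it has been applied to sparse theories, with a bandwidth that shrinks to zero as $\Delta\to c/6$ [8,10].

In this paper we find the exact bandwidth, without assuming sparseness. This determines the optimal value of the problem of [1] for the partition function, including its constant.

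## II. Results

We treat three expansions together. Each is given by a nonzero positive measure $n$ on $\Delta\ge0$ such that
$$L(s)=\int e^{-s\Delta}dn(\Delta)<\infty,\qquad L(s)=e^{N\varphi(s)}L(\sigma(s)),\qquad s>0.\tag{2.1}$$
We call such a measure *admissible*.

| Expansion | Variable | Function | $\varphi(s)$ | $\sigma(s)$ |
|---|---|---|---|---|
| torus | $\tau=is/2\pi$ | $Z=e^{Ns}L$ | $4\pi^2/s-s$ | $4\pi^2/s$ |
| scaling blocks | $x=e^{-s}$ | $G=x^{-N}L$ | $\log\frac{x}{1-x}$ | $-\log(1-e^{-s})$ |
| radial [5,11] | $x=\cosh^{-2}\frac s2$ | $G=x^{-N}L$ | $\log\frac{x}{1-x}$ | $-2\log\tanh\frac s4$ |

Primaries and descendants are counted alike. The map $\sigma$ is a decreasing involution, whose fixed point $s_*$ corresponds to $\tau=i$ or $x=1/2$. For a base point $s_0\le s_*$, the branching ratio, the edge and the tail are
$$d\omega_s=\frac{e^{-s\Delta}dn}{L(s)},\qquad \Delta_e(s)=-N\varphi'(s),\qquad W(\Delta)=\omega_{s_0}([\Delta,\infty)).\tag{2.2}$$

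Given $\Delta>\Delta_e(s_0)$, define $s<s_0$ by $\Delta_e(s)=\Delta$, and put $a=s_0-s$. Our asymptotic bounds all have the form
$$\mathcal B(h)=\vartheta\,\frac{h}{1-e^{-ah}}\,\frac{e^{-a\Delta+N[\varphi(s)-\varphi(s_0)]}}{\sqrt{2\pi N\varphi''(s)}},\qquad \vartheta=\begin{cases}1,&s_0<s_*,\\ 1/2,&s_0=s_*.\end{cases}\tag{2.3}$$
Apart from $\vartheta$, this is the Bahadur–Rao tail [12] of a distribution on a lattice of spacing $h$. The task is to find $h$. Upper bounds below are uniform over admissible spectra, and constants $C$ may depend on parameters that are held fixed.

### A. Reflection symmetry

For fixed $s$, large $N$, and every $f$ with Lipschitz constant one,
$$\left|\int f(\Delta)\,d\omega_s-\int f\big(\Delta_e(s)+\sigma'(s)\Delta\big)\,d\omega_{\sigma(s)}\right|\le C\sqrt N .\tag{2.4}$$
The affine map here is the reflection of [1]. The symmetry therefore holds at resolution $\sqrt N$, in all three expansions and at every $s$. The power of $N$ cannot be lowered.

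### B. Partition function

Write the base point as $\tau=i\eta$ with $0<\eta\le1$, and parametrize the dimensions beyond the edge by
$$\Delta=\frac c{12}\Big(1+\frac1{y^2}\Big),\qquad 0<y<\eta .$$
Let $\alpha=\pi^{-1}\arcsin\eta$, and let
$$P(w)={}_2F_1\big(\alpha,1-\alpha;1;\tfrac{1-w}2\big)$$
be the Legendre function of degree $-\alpha$. Define $\lambda(y)$ through a parameter $0<w\le1$:
$$\frac1y=\frac1\eta+\frac1{\pi P(0)}\int_w^1P(t)\frac{dt}t,\qquad
\lambda=1-\frac{y}{\pi P(0)}\int_0^w\big[P(-t)-P(t)\big]\frac{dt}t .\tag{2.5}$$

**Our main result** is that, as $c\to\infty$ with $\eta$ and $y$ fixed,
$$\sup_n W(\Delta)=(1+o(1))\,\frac{\vartheta\,h}{1-e^{-2\pi(\eta-y)h}}\sqrt{\frac{6y^3}{c}}\;\exp\Big[-\frac{\pi c\,\eta}{6}\Big(\frac1y-\frac1\eta\Big)^2\Big],\qquad h=\frac1{\lambda(y)} .\tag{2.6}$$
The right side is $(1+o(1))\mathcal B(h)$. The supremum is over admissible spectra, and the result is the same if a unique vacuum is required. No linear functional applied to (1.1) can give an asymptotically better bound.

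The bandwidth $\lambda$ satisfies
$$1-\frac{y^2}4\le\lambda(y)<1,\qquad 1-\lambda(y)=O(ye^{-\pi/y})\quad(y\to0).\tag{2.7}$$
Thus $1<h\le4/3$. For $\eta=1$, $P$ is a complete elliptic integral, and $h\approx1.23$ at the edge. At large $\Delta/c$ we recover the unit spacing of [9].

#### Cardy formula

Suppose, for this paragraph, that there is a unique vacuum and the light spectrum is sparse:
$$n([0,\Delta'])\le C(1+\Delta')^Ce^{2\pi\Delta'},\qquad \Delta'\le N+1 .\tag{2.8}$$
Let $\rho_N(E)=2\pi\sqrt{N/E}\,I_1(4\pi\sqrt{NE})$ be the Cardy density, and take $h=1/\lambda(y)$ with $\eta=1$. For fixed $\ell>0$ and fixed $\Delta/c>1/6$,
$$\ell-h-o(1)\le\frac{\int_\Delta^{\Delta+\ell}e^{-2\pi y(\Delta'-\Delta)}dn(\Delta')}{\rho_N(\Delta-N)\,L(2\pi/y)}\le\ell+h+o(1),\tag{2.9}$$
where $1\le L(2\pi/y)\le C$. For $\ell<h$, sparse admissible spectra can make the ratio arbitrarily small, so the threshold $h$ is sharp. The bandwidth used in [8,10] would give $(1-y^2)^{-1/2}$ in place of $h$, which diverges at $\Delta=c/6$.

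### C. Four-point function

#### 1. Finite-$\Delta_0$ bounds

Let the base point be $x_0\ge1/2$. Choose any $x\in(x_0,1)$, let $s$ correspond to $x$, and put $a=s_0-s$. Define
$$\begin{aligned}x_t&=|1-xe^{it}|,&\Lambda&=\arccos\tfrac1{2x}&&\text{(scaling blocks)},\\ x_t&=1-x\cos^2\tfrac t2,&\Lambda&=2\arccos\sqrt{\tfrac{1-x}x}&&\text{(radial)}.\end{aligned}\tag{2.10}$$
With $h=2\pi/\Lambda$, for all $\Delta_0$ and $\Delta$,
$$W(\Delta)\le\frac{h\,e^{-a\Delta}}{1-e^{-ah}}\Big(\frac x{x_0}\Big)^{2\Delta_0}\int_{-\Lambda}^{\Lambda}\frac{dt}{2\pi}\left[\frac{1-x_0}{\min(x_t,\,1-x_t,\,1-x_0)}\right]^{2\Delta_0}.\tag{2.11}$$
Conformal blocks at real $x$ have radial expansions with nonnegative coefficients [11]. The radial bound therefore also holds for the tail of the exact conformal block expansion, in any spacetime dimension.

For scaling blocks at $x_0=1/2$, with $\Delta_0>1/2$ fixed and $\Delta$ large, (2.11) gives
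$$W(\Delta)\le C(\Delta_0)\,\Delta^{2\Delta_0-1}\,2^{-\Delta},\tag{2.12}$$
with a constant independent of the theory. This is the power expected in [1], where $\Delta^{2\Delta_0-1/2}$ was proved.

#### 2. Heavy limit

In the limit (1.2), choose $x$ so that $\Delta_e(s)=\Delta$. Let $h_0=1$ for scaling blocks and $h_0=2$ for the radial expansion. Then
$$(1-o(1))\,\mathcal B(h_0)\le\sup_nW(\Delta)\le(1+o(1))\,\mathcal B(2\pi/\Lambda).\tag{2.13}$$
The lower bound is for $\Delta\in2\Delta_0+h_0\mathbb Z$ and is realized by the generalized free field.

The two sides differ by a factor below $4.23$ for scaling blocks and below $2.24$ for the radial expansion. The factor tends to one at the edge, and in the radial case also as $\Delta/\Delta_0\to\infty$. The finite-$\Delta_0$ bound of [1] covers scaling blocks at $x_0=1/2$. By Stirling's formula it has the correct exponent, but exceeds (2.13) by a factor of order $\sqrt{\Delta_0}$.

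## III. Derivations

### A. Common estimates

#### 1. Reflection symmetry

Since $\sigma$ decreases and $L$ does not increase, (2.1) gives the familiar growth bound
$$\frac{L(s)}{L(s')}\le e^{N[\varphi(s)-\varphi(s')]},\qquad s<s' .\tag{3.1}$$
Let $X$ and $X'$ have laws $\omega_s$ and $\omega_{\sigma(s)}$, and put $Y=\Delta_e(s)+\sigma'(s)X'$. By (3.1), $\langle e^{AX'/N}\rangle$ stays bounded at large $N$ for each fixed $A$.

Continuing (2.1) to a complex neighborhood of $s$ gives
$$\langle e^{-itX}\rangle=\langle e^{-itY+Q(t)}\rangle,$$
where
$$Q(t)=N[\varphi(s+it)-\varphi(s)-it\varphi'(s)]-X'[\sigma(s+it)-\sigma(s)-it\sigma'(s)].$$
For small complex $t$ we have $|Q|\le C|t|^2(N+X')$.

Take an even Schwartz function $k$ of integral one, with $\hat k$ supported in $[-1,1]$. Convolving $f$ with $N^{-1/2}k(\cdot/\sqrt N)$ changes it by at most $C\sqrt N$. After this smoothing, integration by parts bounds the left side of (2.4) by the $L^1$ norm of the function with Fourier transform
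$$\big\langle e^{-itY}\,\hat k(\sqrt Nt)\,(e^{Q(t)}-1)/t\big\rangle .$$
With $\theta=\sqrt Nt$, that norm is at most
$$C\sqrt N\,\Big\langle\big\|\hat k(\theta)\,(e^{Q(\theta/\sqrt N)}-1)/\theta\big\|_{C^2}\Big\rangle\le C\sqrt N\,\langle e^{CX'/N}\rangle,$$
by Cauchy's estimates on $|\theta|\le2$. This proves (2.4).

For sharpness, take the admissible function $L=1+e^{N\varphi}$, a point $s<s_*$, and $f=|\Delta-\Delta_e(s)|$. Then $X$ is asymptotically Gaussian with variance $N\varphi''(s)$, while $\langle f(Y)\rangle$ is exponentially small.

We will need one consequence. At $s_*$ the reflection is $\Delta\to\Delta_e-\Delta$. Let $f$ equal one below $\Delta_e/4$, vanish above $\Delta_e/2$, and be linear in between. Since $f(\Delta)+f(\Delta_e-\Delta)\le1$, (2.4) gives $\int f\,d\omega_{s_*}\le\frac12+O(N^{-1/2})$. Hence, for fixed $s'>s_*$,
$$L(s')/L(s_*)\le\tfrac12+o(1).\tag{3.2}$$

#### 2. From the tail to complex temperature

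Graham and Vaaler [13] constructed, for any $a,h>0$, an integrable function $M(\xi)\ge e^{-a\xi}\mathbf 1_{\xi\ge0}$ with Fourier transform supported in $|t|\le2\pi/h$ and $\int M=h/(1-e^{-ah})$. Since $M\ge0$, we have $|\hat M|\le\int M$. For $s=s_0-a>0$ it follows that
$$W(\Delta)\le\frac{e^{-a\Delta}}{L(s_0)}\int M(\Delta'-\Delta)e^{-s\Delta'}dn\le\frac{h\,e^{-a\Delta}}{1-e^{-ah}}\int_{|t|\le2\pi/h}\frac{dt}{2\pi}\frac{|L(s+it)|}{L(s_0)} .\tag{3.3}$$

For $|t|\le t_0$ with $t_0$ small, $\operatorname{Re}\sigma(s+it)$ exceeds $\sigma(s_0)$ by a fixed amount. By (2.1), and by (3.2) if $s_0=s_*$,
$$\frac{|L(s+it)|}{L(s_0)}\le(\vartheta+o(1))\,e^{N[\operatorname{Re}\varphi(s+it)-\varphi(s_0)]}.$$
Laplace's method shows that this interval contributes at most $(1+o(1))\mathcal B(h)$ to (3.3). Therefore $W\le(1+o(1))\mathcal B(h)$, provided that
$$\int_{t_0\le|t|\le2\pi/h}\frac{|L(s+it)|}{L(s_0)}\,dt=o(N^{-1/2})\,e^{N[\varphi(s)-\varphi(s_0)]}.\tag{3.4}$$
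The problem is now to find the first time at which $|L(s+it)|$ can return to its largest allowed size.

### B. Modular invariance

#### 1. Bound on the tail

Put $E=\Delta'-N$. The function $Z(\tau)=\int e^{2\pi i\tau E}dn$ is holomorphic for $\tau=\tau_1+i\tau_2$ in the upper half-plane. Its modulus is invariant under $\tau\to-\bar\tau$ and $\tau\to-1/\tau$, and hence under the inversion $\tau\to1/\bar\tau$.

Rescale $n$ so that $Z(i\eta)=e^{2\pi N/\eta}$. Then
$$|Z(\tau)|\le Z(i\tau_2)\le e^{2\pi NU(\tau_2)},\qquad U(\tau_2)=\max(\tau_2,\,1/\tau_2,\,1/\eta).\tag{3.5}$$
The second inequality follows from $E\ge-N$ when $\tau_2\ge1/\eta$, from modular invariance when $\tau_2\le\eta$, and from convexity in between.

Combining (3.5) with its modular image proves (3.4) as long as $\tau$ stays inside the unit disk. This is the earlier bandwidth $|\tau_1|<\sqrt{1-y^2}$. However, the smaller of the two bounds has a concave crease along the unit circle, while $\log|Z|$ is subharmonic. The maximum principle then improves the bound in a region outside the disk.

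Define
$$\Omega=\Big\{0<\tau_2<\eta,\ \sqrt{1-\tau_2^2}<\tau_1<\lambda(\tau_2)\Big\}.$$
Let $\mathsf A$ be the open circular arc in its boundary, and let $\widetilde\Omega$ be the union of $\Omega$, $\mathsf A$ and the inversion of $\Omega$. Appendix A constructs a continuous subharmonic function $V\le U$ on the upper half-plane with these properties:

1. $V$ is invariant under $\tau\to-\bar\tau$ and $\tau\to-1/\tau$.
2. In the region $|\tau|\ge1$, $\tau_1\ge0$, we have $V=U$ outside $\Omega\cup\mathsf A$.
3. $V$ is harmonic in $\widetilde\Omega$, and $U-V$ is positive and bounded on $\Omega\cup\mathsf A$.

The function $\log|Z|-2\pi NV$ is inversion invariant, subharmonic in $\widetilde\Omega$, and bounded above there. It is nonpositive on $\partial\widetilde\Omega\setminus\{1\}$. The maximum principle for functions bounded above allows one exceptional boundary point. Together with properties 1 and 2, it gives
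$$|Z(\tau)|\le e^{2\pi NV(\tau)}\tag{3.6}$$
on the whole upper half-plane, at finite $c$.

On the line $\tau_2=y$ we have $V<1/y$ for $0<|\tau_1|<\lambda(y)$. For $|\tau|\ge1$ this is property 3. For $|\tau|<1$ it follows from $V(\tau)\le U(y/|\tau|^2)$ and $y<y/|\tau|^2<1/y$.

Since $|t|=2\pi|\tau_1|$, condition (3.4) holds with exponential room whenever $1/h<\lambda(y)$. Letting $1/h\uparrow\lambda(y)$ proves the upper bound in (2.6).

#### 2. Saturation

Put $E_0=N/y^2$ and $\xi=E-E_0$. Let
$$\Phi_K(z)=\sum_{|k|<K}(1-|k|/K)\,e^{2\pi ikz}\ge0$$
be the Fejér kernel. Fix $K$, $\lambda'>\lambda(y)$, $0<\delta<1$ and $b\in\mathbb R$. For all large $N$, Appendix B constructs an admissible spectrum with a unique vacuum such that
$$Z(i\eta)=(\vartheta^{-1}+o(1))\,e^{2\pi N/\eta},\qquad \frac{e^{-2\pi y\xi}\,dn}{\rho_N(E_0)}\longrightarrow\big[\delta+(1-\delta)\Phi_K(\lambda'(\xi-b))\big]d\xi .\tag{3.7}$$
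The convergence is in total variation on bounded intervals.

For $E/N$ in a compact subset of $(0,\infty)$, the Bessel asymptotics give
$$\rho_N(E)=(1+o(1))\,(2N)^{-1/2}(N/E)^{3/4}e^{4\pi\sqrt{NE}}.\tag{3.8}$$
Hence, with $a=2\pi(\eta-y)$,
$$\liminf_{N\to\infty}\frac{W(\Delta)}{\mathcal B(h)}\ge(1-\delta)\,\frac{1-e^{-ah}}h\int_0^\infty e^{-a\xi}\,\Phi_K(\lambda'(\xi-b))\,d\xi .$$
For $0<b<1/\lambda'$ and $K\to\infty$, the integral tends to $e^{-ab}/[\lambda'(1-e^{-a/\lambda'})]$. Sending $b,\delta\to0$ and $\lambda'\downarrow\lambda(y)$ completes the proof of (2.6).

#### 3. Cardy formula

Under (2.8), the states with $E\le1$ contribute at most $CN^Ce^{2\pi N}$ to $Z(i)$. The mean of $E$ vanishes at $\tau=i$, so the states with $E>1$ contribute at most $N$ times as much. Thus (3.6) holds with $\eta=1$, up to a polynomial factor. It also follows that $L(s')$ is bounded uniformly in $N$ on $\operatorname{Re}s'\ge2\pi+\epsilon$, for each $\epsilon>0$. By Cauchy's estimate, so is its derivative.

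Let $f(\xi)=\int\hat f(\tau_1)e^{2\pi i\tau_1\xi}d\tau_1$ be integrable, with $\hat f$ supported in $|\tau_1|\le\lambda'<\lambda(y)$. Then
$$\int f(\xi)e^{-2\pi y\xi}dn=\int_{\tau_2=y}\hat f(\tau_1)\,e^{2\pi iN/\tau-2\pi i\tau E_0}L(2\pi i/\tau)\,d\tau_1 .$$
By (3.6), only a neighborhood of the saddle $\tau=iy$ matters. It gives $\rho_N(E_0)L(2\pi/y)\big(\int f+o(1)\big)$.

Selberg's majorant and minorant of $[0,\ell]$ with this bandwidth have integrals $\ell\pm1/\lambda'$ (see [9]). Letting $\lambda'\uparrow\lambda(y)$ gives (2.9).

If $\ell<h$, use (3.7) with $\eta=1$ and $\ell<1/\lambda'<h$, and place the window between two peaks of $\Phi_K$. These spectra satisfy (2.8), as shown in Appendix B. The limiting ratio tends to zero as $K\to\infty$ and $\delta\to0$.

### C. Crossing symmetry

#### 1. Bound on the tail

In both expansions $G$ is convex in $s$, and $x^NG(x)$ is nondecreasing in $x$. As in (3.5), crossing then gives, for $0<x'<1$,
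$$G(x')\le G(x_0)\left[\frac{1-x_0}{\min(x',1-x',1-x_0)}\right]^N.\tag{3.9}$$

For $|t|\le\Lambda$ we have $e^{\operatorname{Re}\varphi(s+it)}=x/x_t$, and $\operatorname{Re}\sigma(s+it)$ is the value of $s$ corresponding to the cross ratio $x_t$. For scaling blocks this is immediate. In the radial case put $A=\cosh\frac s2$ and $B=\cos\frac t2$. Both statements follow from
$$\big|\sinh\tfrac{s+it}2\big|^2=A^2-B^2,\qquad\big|\tanh\tfrac{s+it}4\big|^2=\frac{A-B}{A+B}.$$
In particular $\operatorname{Re}\sigma>0$, so (2.1) continues along this segment, and
$$|L(s+it)|\le x^NG(x_t).\tag{3.10}$$
Substituting (3.9) and (3.10) in (3.3) proves (2.11).

As $t$ runs from $0$ to $\Lambda$, $x_t$ increases strictly from $1-x$ to $x$, with nonzero derivative at $\Lambda$. The integrand of (2.11) is therefore maximal only at $t=0,\pm\Lambda$, and the endpoint peaks have width $O(1/N)$. This verifies (3.4) and proves the upper bound in (2.13).

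For (2.12), take $x=1-1/\Delta$. Then $h\to6$, and the factor in front of the integral is $O(2^{-\Delta})$. Near $t=0$ we have $Cx_t\ge\Delta^{-1}+|t|$. Near the endpoints, $C(1-x_t)\ge\Delta^{-1}+\Lambda-|t|$. For $N>1$ the integral is thus $O(\Delta^{N-1})$.

#### 2. Comparison with the generalized free field

The generalized free field has $L=1+e^{N\varphi}+x^N$. Its scaling block weights at $\Delta=N+j$, $j>0$, are $(N)_j/j!$. Its radial weights are $2\cdot4^N(2N)_j/j!$ for even $j$ and zero for odd $j$. Also $L(s_0)=(\vartheta^{-1}+o(1))e^{N\varphi(s_0)}$. Stirling's formula and a geometric sum give $W=(1+o(1))\mathcal B(h_0)$ at these dimensions.

The ratio of the two sides of (2.13) is $\kappa(ah)/\kappa(ah_0)$, where $h=2\pi/\Lambda$ and $\kappa(z)=z/(1-e^{-z})$. For $z\ge0$ we have $\kappa\ge1$ and $0<\kappa'<1$.

For scaling blocks, $a\le-\log\cos\Lambda$ and $\Lambda<\pi/3$. By convexity $ah\le6\log2$, so the ratio is at most $\kappa(6\log2)<4.23$.

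In the radial case, $\sinh\frac s2=\cos\frac\Lambda2$. Hence $|ds/d\Lambda|\le\Lambda/2$ and $a\le\Lambda^2/4$. The ratio is at most
$$1+a(h-2)\le1+\tfrac12\Lambda(\pi-\Lambda)<2.24 .$$
This tends to one as $\Delta/\Delta_0\to\infty$, where $\Lambda\to\pi$. In both expansions $ah\to0$ at the edge.

## IV. Discussion

The largest possible tail has three ingredients.

1. The exponential rate and the factor $N^{-1/2}$ come from the vacuum in the dual channel.
2. At the self-dual point, reflection symmetry supplies a factor $1/2$.
3. The remaining constant is set by the earliest possible recurrence in real time. For the partition function this occurs on the free boundary (2.5).

Optimality in (2.6) and (2.9) refers to positivity and (1.1), which are the constraints used in [1]. The saturating spectra have continuous parts, and we do not claim that they belong to conformal field theories. Integer spins, integer degeneracies or Virasoro symmetry might lower the constant. Only the constant is at stake for sparse theories, since by (2.9) every family obeying (2.8) has a tail of the order (2.6) when $\eta<1$.

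For the four-point function we have not found the exact constant. The analogous free boundary problem can be posed, but we do not know variables that make its boundary conditions linear. We have also not considered the limit of large spacetime dimension studied in [1].

## Appendix A: Solution of the free boundary problem

We seek a harmonic function $v$ on $\Omega$ with vanishing normal derivative on the circle. It must equal $1/\eta$ on $\tau_2=\eta$, and match $1/\tau_2$ to first order on the free boundary. Write $\partial_1v-i\partial_2v=ip^2$ and $q=\tau p$. All three conditions are then linear in $p$ and $q$. We give the solution and verify it.

### 1. The conformal map

We use the following standard facts about the Legendre function [14]:

- $P$ is holomorphic off $(-\infty,-1]$, with a logarithmic singularity at $-1$.
- $P$ is positive and decreasing on $(-1,\infty)$.
- As $w\to\infty$ with $|\arg w|\le\pi$, $P(w)\sim Cw^{-\alpha}$, with an extra factor $\log w$ if $\alpha=1/2$.
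- $\operatorname{Im}P(-t-i0)=\eta P(t)$ for $t>1$.

Cauchy's formula then gives
$$P(w)=\frac\eta\pi\int_1^\infty\frac{P(t)\,dt}{t+w}.$$
In particular, the positive measure $d\mu=\eta P(t)\,dt/(\pi^2P(0)\,t)$ on $t>1$ has mass $1/\pi$. For $|\operatorname{Im}u|<\pi/2$, and by continuity on the boundary, define
$$p(u)=\int\log(1+te^{2u})\,d\mu(t),\qquad\text{so that}\qquad p'(u)=\frac{2P(e^{-2u})}{\pi P(0)} .\tag{A1}$$
On the strip $\Sigma=\{-\pi/4<\operatorname{Im}u<0\}$ put
$$q(u)=p(u+i\pi/2),\qquad\tau(u)=q(u)/p(u).$$
By (A1), $\operatorname{Re}p>0$ on $\overline\Sigma$, and $\operatorname{Im}p<0$ there except on the real axis. We now follow the boundary of $\Sigma$.

*The lower edge.* Here $q=\bar p$, so $\tau$ lies on the upper unit semicircle.

*The ray $u\le0$.* Here $\operatorname{Im}q=\pi\mu(\{t>e^{-2u}\})=\eta p$, since the last two expressions have the same derivative and vanish at $-\infty$. Thus $\tau_2=\eta$.

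*The ray $u\ge0$.* Here $\operatorname{Im}q=1$, which also shows that $p(0)=1/\eta$. We get
$$\tau_2=\frac1p,\qquad\tau_1=1-\frac\zeta p,\qquad\zeta=p-\operatorname{Re}q=\int2\operatorname{artanh}(e^{-2u}/t)\,d\mu>0 .\tag{A2}$$
The height $\tau_2$ decreases strictly from $\eta$ to $0$. Integrating $p'$ and $q'$ with $w=e^{-2u}$ shows that this curve is $\tau_1=\lambda(\tau_2)$, as defined in (2.5).

On this ray $p'\le2p$ and $\zeta'\le-2\zeta$, because the integrands in (A1) and (A2) obey these inequalities. Hence $p\zeta$ is nonincreasing. Using $P(t)\le P(0)$,
$$p\zeta\le\frac{\zeta(0)}\eta\le\frac1{\pi^2}\int_1^\infty2\operatorname{artanh}(1/t)\,\frac{dt}t=\frac14 .$$
This gives $\lambda(y)\ge1-y^2/4>\sqrt{1-y^2}$, so $\Omega$ is a Jordan domain.

*The two ends.* As $\operatorname{Re}u\to-\infty$, the asymptotics of $P$ give $\tau\to e^{i\pi\alpha}$, which is the corner of $\Omega$ on the circle. As $\operatorname{Re}u\to+\infty$,
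$$p=2u/\pi+O(1),\qquad q-p=i+O(e^{-2u}).\tag{A3}$$
Thus $\tau\to1$, and the last estimate in (2.7) follows.

The image of the boundary consists of a path in the line $\tau_2=\eta$, the curve (A2), and a path in the semicircle. These join the three corners of $\Omega$. At points off the line, the curve and the semicircle, its winding number is that of $\partial\Omega$, up to orientation. By the argument principle, each point of $\Omega$ has exactly one preimage in $\Sigma$, and a dense set of exterior points has none. The image is open, so $\tau$ maps $\Sigma$ conformally onto $\Omega$. By Carathéodory's theorem it extends to a homeomorphism of the boundaries.

### 2. The function $V$

Regard $p$ as a function of $\tau$, and set
$$v(\tau)=\frac1\eta-\operatorname{Im}\int_{e^{i\pi\alpha}}^\tau p^2\,d\tau',\qquad\partial_1v=-\operatorname{Im}p^2,\qquad\partial_2v=-\operatorname{Re}p^2 .$$
On the top edge $p$ is real, so $v=1/\eta=U$ and $\partial_2v\le0$. On the curve (A2), $p^2=1/\tau_2^2$, so $v=U$ and $\nabla v=\nabla U$. On $\mathsf A$, the radial derivative of $v$ is $-\operatorname{Im}(pq)=0$.

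Inside $\Omega$ we have $\partial_1v>0$. Integrating horizontally to the free boundary shows that $v<U$ on $\Omega\cup\mathsf A$. By (A3), $|p|\le C/\tau_2$. The width of $\Omega$ at height $\tau_2$ is at most $\tau_2^2$, so $U-v$ is bounded.

For $|\tau|\ge1$ and $\tau_1\ge0$, define $V=v$ on $\Omega\cup\mathsf A$ and $V=U$ elsewhere. Extend $V$ by the two symmetries. It is continuous. The inequality $V\le U$ persists in the disk, because there $\tau_2\le\tau_2/|\tau|^2\le1/\tau_2$.

It remains to check subharmonicity. The function $U$ is convex and $v$ is harmonic, so only the seams matter:

- Across $\mathsf A$, $V$ is harmonic by Schwarz reflection.
- Near points of the circle with $\tau_2>\eta$, it is constant.
- Across the free boundary, it is $C^1$.
- Across the top edge, $\partial_2V$ jumps upward.

The remaining corners are isolated points, which are removable for continuous subharmonic functions. This establishes properties 1–3.

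## Appendix B: Construction of saturating spectra

We modulate the Cardy density near $E_0$ and then restore modular invariance by solving a $\bar\partial$ equation with weight $V$. Using a subharmonic envelope as such a weight is a standard device in complex analysis; see, for example, [15].

We need Hörmander's theorem [16, Thm. 4.4.2]. If $\Psi$ is subharmonic on a plane domain and $\int|\chi_0|^2e^{-\Psi}<\infty$, then $\bar\partial\psi=\chi_0$ has a solution with
$$\int|\psi|^2e^{-\Psi}(1+|\tau|^2)^{-2}d^2\tau\le\int|\chi_0|^2e^{-\Psi}d^2\tau .\tag{B1}$$

### 1. Wave packets

Let $g(E)=(1-\delta)\rho_N(E_0)\,e^{2\pi y\xi-\pi\xi^2/N}$. Its transform is
$$\tilde g(\tau)=\int g\,e^{2\pi i\tau E}dE=(1-\delta)\sqrt N\rho_N(E_0)\,e^{2\pi i\tau E_0-\pi N(\tau-iy)^2}.$$
For $\tau_2\le1$ we have $1/\tau_2-2/y+\tau_2/y^2\ge(\tau_2-y)^2$. With (3.8), this gives
$$|\tilde g(\tau)|\le Ce^{2\pi N/\tau_2-\pi N|\tau-iy|^2}.\tag{B2}$$
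The desired modulation $g\cdot[\Phi_K(\lambda'(\xi-b))-1]$ has transform
$$H(\tau)=\sum_{0<|k|<K}c_k\,\tilde g(\tau-k\lambda'),\qquad c_k=(1-|k|/K)\,e^{2\pi ik\lambda'(E_0+b)}.$$

Put $z_k=k\lambda'+iy$. Since $\lambda'>\lambda(y)$, we can choose $r>0$ so that the closed disks $|\tau-z_k|\le r$ are disjoint and lie in $|\tau_1|>\lambda(\tau_2)$. We also require $0<y-2r$ and $y+2r<\eta$. On these disks $V=1/\tau_2$ and $|\tau|>1$.

Let $\chi$ be a smooth radial cutoff, equal to one up to radius $r/2$ and zero beyond $r$. Set
$$\Gamma(\tau)=\sum_{0<|k|<K}c_k\,\chi(\tau-z_k)\,\tilde g(\tau-k\lambda'),\qquad\Gamma_S(\tau)=\Gamma(\tau)+\Gamma(-1/\tau).$$
Let $N_1=(1-2\epsilon)N$ and $N_2=(1-\epsilon)N$. For a sufficiently small fixed $\epsilon>0$,
$$|\bar\partial\Gamma_S|\le Ce^{2\pi N_1V},\qquad|\Gamma(-1/\tau)|\le Ce^{2\pi N_1U(\tau_2)}.\tag{B3}$$
The first bound follows from (B2) on the annuli $r/2\le|\tau-z_k|\le r$ and the invariance of $V$. The second holds because $U(\tau_2)=|z|^2/\operatorname{Im}z$ when $z=-1/\tau$ lies in one of the disks.

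### 2. Restoring holomorphy

The function $m=\tau^4/(\tau+i)^8$ is invariant under $\tau\to-1/\tau$. It has no zeros in the upper half-plane and obeys $|m|\le(1+|\tau|^2)^{-2}$.

Apply (B1) with $\Psi=4\pi N_1V$ and $\chi_0=\bar\partial\Gamma_S/m$. The source has fixed compact support, so by (B3) the right side is bounded uniformly in $N$. The equation and the norm of $\psi$ are invariant under $\psi(\tau)\to\psi(-1/\tau)$ and $\psi(\tau)\to\overline{\psi(-\bar\tau)}$. After averaging, we may assume that $\psi$ has both symmetries. Then
$$F=\Gamma_S-m\psi$$
is holomorphic, modular invariant, and real on the imaginary axis.

On a disk $D$ of radius $r'$ about $\tau$, the Cauchy–Pompeiu formula gives
$$|\psi(\tau)|\le C\Big(\|\psi\|_{L^2(D)}/r'+r'\sup_D|\bar\partial\psi|\Big).$$
Take $r'=1/(NU(\tau_2)^2)$, so that $NU$ varies by $O(1)$ on $D$. Using $V\le U$ and (B3), we obtain
$$|F(\tau)-\Gamma(\tau)|\le\frac{CNU(\tau_2)^2}{1+\tau_1^2}\,e^{2\pi N_1U(\tau_2)}.\tag{B4}$$
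It follows that
$$j(E)=\int F(\tau)\,e^{-2\pi i\tau E}d\tau_1$$
is real, continuous and independent of $\tau_2$. Letting $\tau_2\to\infty$ shows that $j(E)=0$ for $E<-N_1$.

### 3. Positivity

Recall that $e^{2\pi i\nu/\tau}$ is the transform of $\delta(E)+\rho_\nu(E)\mathbf 1_{E>0}$. Define
$$Z=e^{-2\pi iN\tau}+e^{2\pi iN/\tau}+F+Z_b,\qquad Z_b=\int_0^{N_2}d\nu\,e^{2\pi(N_2-\nu)/\eta}\big(e^{-2\pi i\nu\tau}+e^{2\pi i\nu/\tau}\big).\tag{B5}$$
This is modular invariant and has a unique vacuum. Every term except $F$ has a positive spectrum. We show that these terms dominate the negative part of $j$.

*Energies with $|\sqrt{N/E}-y|\le2r$.* Evaluate $j$ on the line $\tau_2=\sqrt{N/E}$. By (B2) and (B4), $\int|F-H|\,d\tau_1\le Ce^{2\pi N/\tau_2-N/C}$. Hence
$$j=g\cdot[\Phi_K(\lambda'(\xi-b))-1]+O(e^{-N/C})\,\rho_N .\tag{B6}$$
In this range $E>N$, so the second derivative of $4\pi\sqrt{NE}$ is at least $-\pi/N$. Then (3.8) gives
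$$g/\rho_N\le(1-\delta+o(1))\,(E/E_0)^{3/4}e^{-\pi\xi^2/2N}\le1-\delta+o(1).$$
Since $\Phi_K\ge0$, we have $\rho_N+j\ge0$ for large $N$.

*All other energies $E\ge-N_1$.* Let $y_E=1/\eta$ for $E\le0$, and $y_E=\min(\eta,\sqrt{N_2/E})$ for $E>0$. Write
$$U_E=U(y_E)\ge1,\qquad S(E)=2\pi(y_EE+N_2U_E).$$
For small $\epsilon$, the line $\tau_2=y_E$ misses the support of $\Gamma$. So (B4) gives
$$|j(E)|\le CNU_E^2\,e^{-2\pi\epsilon NU_E}\,e^{S(E)} .\tag{B7}$$

For $-N_2<E<0$, the density of $Z_b$ is exactly $e^{S(E)}$. For $E>0$, use $\rho_\nu(E)\ge C^{-1}\nu(1+z)^{-3/2}e^z$, where $z=4\pi\sqrt{\nu E}\le4\pi NU_E$. The exponent in the $\nu$ integral is
$$2\pi(N_2-\nu)/\eta+4\pi\sqrt{\nu E}.$$
Its maximum is $S(E)$, attained at $\nu_*=\min(\eta^2E,N_2)$. Its derivative is at least $-2\pi/\eta$ everywhere, and at most $CU_E$ for $\nu\ge N_2/2$.

The exponent is therefore within $O(1)$ of its maximum on a subinterval of $[1,N_2]$ of length $1/U_E$. One can start this interval at $\nu_*+1$ if $\nu_*\le N_2-2$, and end it at $\nu_*$ otherwise. The density of $Z_b$ is thus at least
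$$C^{-1}N^{-3/2}U_E^{-5/2}e^{S(E)}.$$
For large $N$ this exceeds (B7), uniformly in $E$.

These bounds also show that $\int j\,e^{2\pi i\tau E}dE$ converges absolutely. It equals $F$ by Fourier inversion, so (B5) is admissible.

### 4. Normalization and sparseness

We have $Z_b(i\tau_2)\le2Ne^{2\pi N_2U(\tau_2)}$. At $\tau_2=\eta$, this and (B4) give the first part of (3.7). At $\tau_2=y$, it shows that $Z_b$ contributes an exponentially small fraction of $\rho_N(E_0)$ to any bounded interval of $\xi$. The second part of (3.7) then follows from (B6) and (3.8).

Finally, let $\eta=1$. Apart from the vacuum, the density at $E<0$ is at most $2e^{2\pi(N_2+E)}\le2e^{2\pi\Delta'}$. The total weight in $0\le E\le1$ is $O(Ne^{2\pi N_2})$. Hence (2.8) holds.
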